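\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\XX}{\mathcal X}
\newcommand{\YY}{\mathcal Y}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\renewcommand{\d}{\,\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Central limit theorem for eigenvalue counts and non-smooth linear statistics of random geometric graphs}
\author{Claude}
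\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be the adjacency matrix of a Poisson random geometric graph with constant average degree. Hirsch, Nam and Otto proved that $\Tr[f(A)]$ has Gaussian fluctuations when $f$ has two derivatives in an exponentially weighted $L^2$ space. This leaves out the most basic spectral statistic, the number of eigenvalues in an interval.

We remove the smoothness assumption. In the plane, and for every connection radius, we prove the central limit theorem for every test function of bounded variation, and so for the eigenvalue counting function at every energy. In higher dimensions the same holds provided that the test function does not jump at a totally real algebraic integer. We also find the optimal growth exponent for the test function, determine when the limiting variance vanishes, and prove a functional limit theorem. No localization or Wegner estimate is used. Instead, we show that rare clusters of Poisson points imitate a Cauchy random potential, and that this is enough to screen the spectrum from distant boundaries.
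\end{abstract}
\maketitle

\section{Introduction}

The global behaviour of the spectrum of a large graph is described by its linear eigenvalue statistics $\Tr[f(A)]=\sum_i f(\lambda_i)$. Polynomials $f$ count closed walks, and indicator functions count eigenvalues. For Erd\H{o}s--R\'enyi graphs with constant average degree, a central limit theorem (CLT) for smooth $f$ was proved in \cite{ST}.

This paper concerns the random geometric graph (RGG), in which Poisson points are joined when they are close to each other. In the regime of constant average degree the following is known.
\begin{enumerate}
\item[(A)] The empirical spectral distribution satisfies a law of large numbers \cite{Bor}.
\item[(B)] Hirsch, Nam and Otto \cite[Theorem 1]{HNO} proved the CLT for $\Tr[f(A)]$ when $f(0)=0$ and $f,f',f''\in L^2(\operatorname{sech}^2(cx)\d x)$ for some $c\ne0$. For polynomials they also obtained a rate.
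\item[(C)] Hirsch, Nam, Otto and Svane \cite{HNOS} extended these results to weighted random connection models, for the same class of test functions.
\end{enumerate}

Both (B) and (C) approximate $f$ by polynomials, in a norm which forces $f$ to be $C^1$. Eigenvalue counts present a different kind of difficulty. Whether an inserted vertex pushes an eigenvalue across a given energy may depend on the whole graph. Above the percolation threshold there is thus no apparent reason for the add-one cost to stabilize. Cutting the graph into boxes does not help directly either, since for $d\ge2$ the resulting rank error is at least as large as the fluctuations.

Our contributions are the following.
\begin{enumerate}
\item[(A)] We prove the CLT for the eigenvalue counting function, for every radius. It holds at every energy if $d\le2$, and outside an explicit countable set of energies if $d\ge3$. A functional CLT holds in all dimensions.
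\item[(B)] We deduce the CLT for a class of test functions which contains that of \cite{HNO}, needs only bounded variation locally, and has the optimal growth exponent.
\item[(C)] We show that the limiting variance is positive unless the statistic vanishes identically.
\end{enumerate}

The proof starts from a variance formula in which the add-one cost is averaged over an independent sprinkling of points. We show that any sprinkling contains small clusters that act on the rest of the graph like vertices carrying a Cauchy potential, up to an error $\e$. Their density is at least $\exp(-\e^{-1/10})$. In the presence of exact Cauchy potentials, the expected eigenvalue count is a harmonic function of certain perturbations of the model. Using finer clusters for smaller perturbations, we find that the expected count is $C^1$ in these perturbations, uniformly in the volume. Hence the crude rank bound for cutting into boxes can be differentiated, and its derivative controls the variance. A second multiscale argument, based on the same clusters, rules out resonances at the given energy.

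\section{Model and main results}

Fix $d\ge1$ and $r>0$. Let $\PP$ be a Poisson point process of intensity $1$ on $\R^d$, and put
\[
W_n:=[-n^{1/d}/2,n^{1/d}/2]^d,\qquad \PP_n:=\PP\cap W_n .
\]
Two distinct points are joined if $|x-y|<r$. Almost surely this gives the same graph as the rule $|x-y|\le r$. We write $A(\XX)$ for the adjacency matrix of a finite set $\XX$, and $A_n:=A(\PP_n)$.

The \emph{exceptional set} $\mathcal E$ is defined as follows. If $d\le2$, or if the graph on $\PP$ has almost surely no infinite component, then $\mathcal E:=\emptyset$. Otherwise $\mathcal E$ is the countable set of totally real algebraic integers, that is, roots of monic integer polynomials all of whose roots are real. Every eigenvalue of a finite graph is such a number.

\subsection{General test functions}

\begin{maintheorem}[CLT for linear eigenvalue statistics]\label{thm:fun}
Let $f=f_1+f_2$. Assume that $f_1$ has bounded variation on $\R$ and is continuous at each point of $\mathcal E$, and that $f_2$ is locally absolutely continuous with
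\begin{equation}\label{eq:growth}
\int_\R |f_2'(x)|^2\,(1+|x|)^{-a|x|}\d x<\infty\qquad\text{for some }a\in(0,1).
\end{equation}
Then $\sigma_f^2:=\lim_{n\to\infty} n^{-1}\Var(\Tr[f(A_n)])$ exists and is finite, and
\[
\frac{\Tr[f(A_n)]-\E\Tr[f(A_n)]}{\sqrt n}\overset{\mathrm d}{\longrightarrow}\mathcal N(0,\sigma_f^2).
\]
Moreover, $\sigma_f^2>0$ unless $\Tr[f(A_n)]=0$ almost surely for every $n$.
\end{maintheorem}

Every test function of \cite[Theorem 1]{HNO} satisfies \eqref{eq:growth}. For all $d$ and $r$, the theorem also covers all Lipschitz functions and all continuous functions of bounded variation.

The threshold $1$ in \eqref{eq:growth} cannot be raised. Given $a>1$, choose $b\in(1/2,a/2)$, and let $f(x)=x^{bx}$ for $x\ge1$ and $f(x)=1$ otherwise. The integral in \eqref{eq:growth} is then finite. For fixed $n$, the graph is a clique on $k+1$ vertices with probability at least $c^{k+1}/(k+1)!$, and this clique has the eigenvalue $k$. So $\Tr[f(A_n)]$ has an infinite second moment.

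Cliques also show that $\sigma_f^2=0$ forces $f(k)=-kf(-1)$ for all integers $k\ge0$. In particular, a polynomial has $\sigma_f^2=0$ exactly when it is a multiple of $x$.

\subsection{The eigenvalue counting function}

Let $N_n(E)$ be the number of eigenvalues of $A_n$ that are larger than $E$, counted with multiplicity.

\begin{maintheorem}[CLT for the counting function]\label{thm:count}
Put $\widehat N_n(E):=n^{-1/2}(N_n(E)-\E N_n(E))$.
\begin{enumerate}
\item[(i)] For every $E\in\R\setminus\mathcal E$, the variable $\widehat N_n(E)$ converges in distribution to a centered normal variable with positive variance.
\item[(ii)] For every bounded interval $I$, the process $\widehat N_n$ converges in distribution in $L^2(I)$ to a centered Gaussian element.
\end{enumerate}
\end{maintheorem}

We do not know whether (i) holds for $E\in\mathcal E$; see Section~\ref{sec:out}. We obtain no rate of convergence.

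\subsection{Related works: random Schr\"odinger operators and sparse random matrices}

For the Anderson model, the CLTs for eigenvalue counts that we know of concern dimension one or the localized regime; see \cite{PS,Gri} and the references there. For percolation Hamiltonians, the jumps of the integrated density of states come from finitely supported eigenfunctions \cite{Ves,LV}. The comparison of boundary and volume behind this fact goes back to \cite{DS}, and we use it too.

Several other ingredients have precedents. Averaging over a Cauchy potential by a contour integral is the idea of the Lloyd model \cite{Llo}; see also \cite{KK}. That attached finite graphs act as energy-dependent potentials is used systematically in \cite{KP}. Adding random vertices in order to destroy kernel vectors is a familiar device in the study of the rank of sparse random graphs \cite{GKSS}. Our treatment of algebraic energies in the plane uses the balance between boundary size and bulk fluctuations from the Imry--Ma argument of Aizenman and Wehr \cite{AW}. Finally, the domination of $A$ by a diagonal matrix of degrees, used in Section~\ref{sec:fun}, also appears in \cite{HNOS}.

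\subsection{Organization}

Section~\ref{sec:pre} collects preliminaries. Theorem~\ref{thm:count} is proved in Section~\ref{sec:count} and Theorem~\ref{thm:fun} in Section~\ref{sec:fun}. Section~\ref{sec:out} describes the remaining case. Positive constants $c,C$ may differ between occurrences. In the proofs they never depend on $n$.

\section{Preliminaries}\label{sec:pre}

\subsection{Mecke formula and variance formula}

Let $\eta$ be a Poisson process of intensity $\lambda$ on a bounded set $W$. The Mecke formula \cite[Theorem 4.1]{LP} states that $\E\sum_{x\in\eta}h(x,\eta)=\lambda\int_W\E h(x,\eta+x)\d x$ for measurable $h\ge0$. Here $\eta+x$ is $\eta$ with the point $x$ added. We write $D_xG(\eta):=G(\eta+x)-G(\eta)$.

Give the points of $\PP_n$ independent uniform marks in $[0,1]$, and let $\eta_t$ consist of the points with mark at most $t$. The other points form an independent Poisson process of intensity $1-t$.

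\begin{lemma}[Variance formula; {\cite{LP11}, \cite[Chapter 20]{LP}}]\label{lem:var}
If $G=G(\PP_n)$ is square-integrable, then
\[
\Var(G)=\int_0^1\!\int_{W_n}\E\big[\E[D_xG\mid\eta_t]^2\big]\d x\d t\le\int_{W_n}\E[(D_xG)^2]\d x .
\]
\end{lemma}

The last bound is the Poincar\'e inequality.

\subsection{Inertia}

Let $n_+(M)$ be the number of positive eigenvalues of a real symmetric matrix $M$. We use the following standard facts freely.
\begin{enumerate}
\item[(I1)] $n_+$ is monotone in the order of quadratic forms. Deleting a row and the matching column, or lowering one diagonal entry, decreases it by $0$ or $1$.
\item[(I2)] $n_+$ is invariant under a change of variables in the quadratic form. In particular, $n_+(M)$ is the sum of $n_+$ of an invertible principal block and $n_+$ of its Schur complement.
\item[(I3)] If $M'\ge0$, then $n_+(M-\theta M')=n_+(M)$ for all small $\theta>0$.
\end{enumerate}

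\section{Proof of Theorem \ref{thm:count}--Counting function}\label{sec:count}

\subsection{Block approximation}

For $\ell\in\mathbb N$, a \emph{block} is a cube of the grid $\ell\mathbb Z^d$ that is contained in $W_n$. For a test function $f$ define the seminorm
\[
\|f\|_{n,\ell}^2:=\frac1n\Var\Big(\Tr[f(A_n)]-\sum_{B\text{ block}}\Tr[f(A(\PP\cap B))]\Big).
\]
We call $f$ \emph{local} if $\Tr[f(A_n)]$ is square-integrable for all $n$ and $\lim_{\ell\to\infty}\limsup_{n\to\infty}\|f\|_{n,\ell}=0$.

\begin{lemma}\label{lem:local}
All conclusions of Theorem~\ref{thm:fun} hold for every local $f$.
\end{lemma}

\begin{proof}
The sum over blocks has $(1+o(1))n/\ell^d$ i.i.d.\ terms. It therefore satisfies the CLT, with a limiting variance $\sigma_\ell^2$. By the triangle inequality,
\[
\limsup_n\big|n^{-1/2}\Var(\Tr[f(A_n)])^{1/2}-\sigma_\ell\big|\le\limsup_n\|f\|_{n,\ell}.
\]
Hence $\sigma_f$ exists and $\sigma_\ell\to\sigma_f$. The CLT follows by approximation in $L^2$.

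Suppose that $\Tr[f(A_{n_0})]$ is not almost surely zero. It vanishes when $\PP_{n_0}$ is empty, so its variance is positive. For large $n$, place $cn$ translates of $W_{n_0}$ in $W_n$ with disjoint $r$-neighbourhoods. Call a translate isolated if all Poisson points in its $r$-neighbourhood lie in the translate itself. This has a fixed positive probability. Condition on the points outside the translates and on the points in the non-isolated ones. Then $\Tr[f(A_n)]$ is a constant plus one independent copy of $\Tr[f(A_{n_0})]$ for each isolated translate. Thus $\Var(\Tr[f(A_n)])\ge cn$.
\end{proof}

The following proposition is the core of the paper.

\begin{proposition}\label{prop:main}
For $E\notin\mathcal E$, the functions $\one_{(E,\infty)}$ and $\one_{(-\infty,E)}$ are local.
\end{proposition}

For these two functions and any $E$, fact (I1) shows that the variable inside the seminorm has add-one cost in $[-1,1]$. By the Poincar\'e inequality,
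\begin{equation}\label{eq:apriori}
\|\one_{(E,\infty)}\|_{n,\ell}\le1,\qquad \|\one_{(-\infty,E)}\|_{n,\ell}\le1 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Part (i) follows from Proposition~\ref{prop:main} and Lemma~\ref{lem:local}, because a large clique has an eigenvalue above $E$.

For (ii), the set $\mathcal E$ is countable, so \eqref{eq:apriori} and Fatou's lemma give $\lim_\ell\limsup_n\int_I\|\one_{(E,\infty)}\|_{n,\ell}^2\d E=0$. Thus $\widehat N_n$ is approximated in mean square, in $L^2(I)$, by normalized sums of i.i.d.\ square-integrable elements. These sums converge by the CLT in Hilbert space, so $(\widehat N_n)$ is tight. For $\varphi\in L^2(I)$, the function $\lambda\mapsto\int_I\varphi(E)\one\{\lambda>E\}\d E$ is local by the Cauchy--Schwarz inequality. Hence $\int_I\varphi\widehat N_n$ has a centered normal limit, and this identifies the limit of $\widehat N_n$.
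\end{proof}

\subsection{Key ingredients}

Fix $E$ and put $\tau:=E+1$ and $K(x,y):=\one\{|x-y|<r\}$, so that $A-E=K-\tau$. A \emph{weighted configuration} $\beta$ is a finite family of points together with a real symmetric matrix $V$ indexed by them, called its \emph{potential}. We set
\[
F(\beta):=n_+(K+V).
\]
In a sum $\beta+\beta'$ the potential is the direct sum, and $\beta(B)$ is the number of points in $B$. An \emph{ordinary} configuration has $V=-\tau$. Point sets are ordinary unless stated otherwise, so that $F(\PP_n)=N_n(E)$. For diagonal potentials we put
\[
G(\beta):=F(\beta)-\sum_{B\text{ block}}F(\beta\cap B).
\]
Adding a point with any potential changes $G$ by at most $1$.

The \emph{pair} $[x;V]$ consists of the two points $x$ and $x':=x+re_1$, with a $2\times2$ potential $V$. Note that $K(x,x')=0$. We write $[x;v,v']$ if $V=\diag(v,v')$. For a finite measure $\nu$ on $\R^2$, let $\Pi_S(\nu)$ be the sum of the pairs $[x;v,v']$ over a Poisson process with intensity $\one_S(x)\d x\,\nu(\mathrm dv,\mathrm dv')$. Summands of random configurations are always independent.

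Let $\varrho(v):=1/(\pi(1+v^2))$ be the Cauchy density. Let $\alpha$ be a smooth probability density with compact support in $\{|v'|>|\tau|+2\}$, and put $\mu:=\varrho\otimes\alpha$. For a cube $B$, let $B^\circ$ be the set of its points at distance at least $5r$ from $\partial B$. Finally, put
\[
p(\e):=\exp(-\e^{-1/10}).
\]

The first ingredient says that a thin Poisson process contains, in effect, pairs with Cauchy potentials.

\begin{lemma}[Cauchy potentials from Poisson points]\label{lem:res}
Let $d\ge2$. There are $\e_0,C>0$, depending only on $d,r,E,\alpha$, with the following property. Let $\e\le\e_0$ and $0<s\le p(\e)$. Let $B$ be a cube, $S\subseteq B^\circ$ a Borel set, and $\QQ$ a Poisson process of intensity $\e$ on $B$. Then there are a point process $\xi$ on $B$, of intensity at most $2\e$, and a number $\kappa$ such that for every weighted configuration $\beta$,
\begin{equation}\label{eq:res}
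\big|\E F(\beta+\QQ)-\E F(\beta+\xi+\Pi_S(s\mu))-\kappa\big|\le C\e s\,(|B|+\beta(B)).
\end{equation}
The law of $\xi$ has a density with respect to the law of $\QQ$, with second moment at most $\exp(C|B|s^2/p(\e)^2)$.
\end{lemma}

We use this lemma twice. The first application concerns a smoothed add-one cost. Let $\alpha_0:=\alpha$, let $\alpha_1$ be any smooth compactly supported probability density, and put $\mu_i:=\alpha_i\otimes\alpha$ and
\[
\widetilde D_xG:=\int G(\PP_n+[x;v,v'])\,(\mu_1-\mu_0)(\mathrm dv,\mathrm dv'),\qquad U:=\bigcup_{B\text{ block}}B^\circ .
\]

\begin{proposition}[Screening]\label{prop:screen}
Let $d\ge2$, $E\in\R$ and $t<1$. There is $C$ such that for all large $\ell$,
\[
\limsup_{n\to\infty}\frac1n\int_U\E\big|\E[\widetilde D_xG\mid\eta_t]\big|\d x\le\frac C{\log\ell}.
\]
\end{proposition}

The second application removes the smoothing. We call $x$ \emph{$\delta$-regular} for an ordinary configuration $\XX$ if, for all $v\in[-\tau-\delta,-\tau]$ and all $w,w'\ge1/\delta$,
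\begin{equation}\label{eq:reg}
F(\XX+[x;v,w'])=F(\XX+x)+1,\qquad F(\XX+[x;w,w'])=F(\XX)+2 .
\end{equation}

\begin{proposition}[Absence of resonances]\label{prop:reg}
Suppose that $d=2$, or that $d\ge3$ and $E$ is not a totally real algebraic integer. Then
\[
q(\delta):=\limsup_{n\to\infty}\frac1n\int_{W_n}\P(x\text{ is not $\delta$-regular for }\PP_n)\d x\longrightarrow0\qquad\text{as }\delta\downarrow0.
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Consider $\one_{(E,\infty)}$, whose squared seminorm is $n^{-1}\Var (G(\PP_n))$. We have $D_xG=0$ whenever the component of $x$ in $\PP+x$ lies inside a block. If all components are finite, which is always so for $d=1$, the Poincar\'e inequality gives the claim.

In the remaining cases both propositions apply. Fix a small $\delta$, and choose $\alpha$ supported in $[1/\delta,2/\delta]$ and $\alpha_1$ supported in $[-\tau-\delta,-\tau]$. If $x\in B^\circ$ is $\delta$-regular for both $\PP_n$ and $\PP\cap B$, then $\widetilde D_xG=D_xG$ by \eqref{eq:reg}. Both quantities are bounded, blocks are translates of $W_{\ell^d}$, and $\limsup_n|W_n\setminus U|/n\le C/\ell$. So Proposition~\ref{prop:screen} gives, for each $t<1$,
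\[
\limsup_{\ell\to\infty}\limsup_{n\to\infty}\frac1n\int_{W_n}\E\big|\E[D_xG\mid\eta_t]\big|\d x\le Cq(\delta)
\]
with an absolute constant $C$. By Proposition~\ref{prop:reg}, the left side is zero. Since $|D_xG|\le1$, Lemma~\ref{lem:var} and Fatou's lemma in $t$ finish the proof.

For $\one_{(-\infty,E)}$, count negative instead of positive eigenvalues throughout this section. This reverses the direction of monotonicity, so regularity is defined with $v\in[-\tau,-\tau+\delta]$ and $w,w'\le-1/\delta$. Nothing else changes.
\end{proof}

\subsection{Proof of Proposition \ref{prop:screen}}

The role of the Cauchy law is explained by the next lemma.

\begin{lemma}\label{lem:harm}
Let $g$ be bounded and continuous on the closed upper half-plane and holomorphic inside, with $g(\mathrm i)=0$. Let $M(v)$ be obtained from a real symmetric matrix by adding $v_1,\dots,v_k$ to $k$ of its diagonal entries. Then
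\[
\zeta\longmapsto\int_{\R^k}n_+(M(v))\prod_{j=1}^k\big(1+\Re(\zeta g(v_j))\big)\varrho(v_j)\d v_j
\]
is harmonic on $\mathbb C$.
\end{lemma}

\begin{proof}
First replace $n_+(M(v))$ by $\phi(v):=\Tr [e^{\mathrm iyM(v)}]$ with $y\ge0$. This function is entire. It is bounded when all $\operatorname{Im}v_j\ge0$, because the exponential is then a contraction. Since $\varrho$ is the Poisson kernel at $\mathrm i$ and $g(\mathrm i)=0$, we have $\int\phi(v)g(v_j)\varrho(v_j)\d v_j=0$. Write $2\Re(\zeta g)=\zeta g+\bar\zeta\bar g$ and expand the product. Every term containing some $\zeta g(v_j)$ vanishes, so the integral is a polynomial in $\bar\zeta$.

Taking real and imaginary parts, we get harmonicity for $\Tr[\psi(M(v))]$ whenever $\psi$ is a real trigonometric polynomial, of any period. The function $\one_{(0,\infty)}$ is a bounded pointwise limit of such $\psi$, and locally bounded pointwise limits of harmonic functions are harmonic.
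\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:screen}]
Condition on $\eta_t$; until the last line, all expectations are conditional. Put $\Lambda:=1+\eta_t(W_n)/n$ and fix a Borel set $S\subseteq U$. Constants will not depend on $\eta_t$, $S$ or $\ell$. For $a,b,h\in[0,1]$ with $h>0$, define
\[
\Phi(a,b):=\frac1n\E\, G\big(\PP_n+\Pi_S(a\mu_1+b\mu_0)\big),\qquad \Delta(h):=\frac{\Phi(h,0)-\Phi(0,h)}h .
\]
Expanding in the number of added pairs, for fixed $n$, gives
\begin{equation}\label{eq:D0}
\Delta(0):=\lim_{h\downarrow0}\Delta(h)=\frac1n\int_S\E[\widetilde D_xG]\d x .
\end{equation}

\smallskip\noindent\textbf{Step 1. The rank bound.}
Let $\partial$ be the set of points of $W_n$ that lie in no block, or within distance $r$ of the boundary of a block. Deleting all points in $\partial$ makes $G$ vanish, and the added pairs avoid $\partial$. Hence
\begin{equation}\label{eq:rank}
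|\Delta(h)|\le\frac{2\,\E\PP_n(\partial)}{hn}.
\end{equation}

\smallskip\noindent\textbf{Step 2. Comparison of two scales.}
We claim that for small $h$,
\begin{equation}\label{eq:dini}
|\Delta(2h)-\Delta(h)|\le C\Lambda\,(\log(1/h))^{-2}.
\end{equation}
Take $\e:=(\log(1/h))^{-4}$ and $s:=h(\log(1/h))^2$. For small $h$ we have $\e\le\min(\e_0,1-t)$ and $s\le p(\e)$. In each block $B$, split off a Poisson process of intensity $\e$ from $\PP_n\setminus\eta_t$. Apply Lemma~\ref{lem:res} with the set $S\cap B$, one block after another, to each term of $G$. We obtain an ordinary random configuration $\XX$ and a number $\kappa$, neither depending on $(a,b)$, such that
\[
\widehat\Phi(a,b):=\frac1n\E\, G\big(\XX+\Pi_S(s\mu+a\mu_1+b\mu_0)\big)\quad\text{satisfies}\quad|\Phi-\widehat\Phi-\kappa|\le C\Lambda\e s .
\]

The map $v\mapsto(v-\mathrm i)/(v+\mathrm i)$ sends the Cauchy law to the uniform law on the circle. It turns $(\alpha_1-\alpha_0)/\varrho$ into a smooth real function with mean zero, whose Fourier coefficients $a_k$ are therefore summable. So $g(v):=2\sum_{k\ge1}a_k((v-\mathrm i)/(v+\mathrm i))^k$ is as in Lemma~\ref{lem:harm}, and $(\Re g)\mu=\mu_1-\mu_0$. For complex $|\zeta|<s/\|g\|_\infty$ and $i=0,1$, put
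\[
\beta_\zeta:=\XX+\Pi_S(h\mu_0)+\Pi_S\big((s+\Re(\zeta g))\mu\big),\qquad
u_i(\zeta):=\frac1n\E\big[G(\beta_\zeta+\Pi_S(h\mu_i))-G(\beta_\zeta)\big].
\]
Then $|u_i|\le2h$. Consider the last summand of $\beta_\zeta$. Since $\int g\varrho=0$, the joint law of its positions and second potentials does not depend on $\zeta$. Given these, its first potentials are independent with density $(1+\Re(\zeta g)/s)\varrho$. By Lemma~\ref{lem:harm} and the mean value property, $u_i$ is harmonic. The gradient estimate for bounded harmonic functions now gives $|u_i(h)-u_i(0)|\le Ch^2/s$.

At $\zeta=0$ the pairs in $\beta_\zeta$ have intensity $s\mu+h\mu_0$, and at $\zeta=h$ they have intensity $s\mu+h\mu_1$. Therefore
\[
\sum_{i=0}^1\big(u_i(h)-u_i(0)\big)=\widehat\Phi(2h,0)-\widehat\Phi(0,2h)-2\widehat\Phi(h,0)+2\widehat\Phi(0,h).
\]
The same combination of values of $\Phi$ equals $2h(\Delta(2h)-\Delta(h))$, and $\kappa$ cancels in it. Thus $|\Delta(2h)-\Delta(h)|\le Ch/s+C\Lambda\e s/h$, which is \eqref{eq:dini}.

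\smallskip\noindent\textbf{Step 3. Conclusion.}
Summing \eqref{eq:dini} over the scales $2^{-k}h$ gives $|\Delta(0)-\Delta(h)|\le C\Lambda/\log(1/h)$. Let $S$ be, in turn, the subset of $U$ on which $\E[\widetilde D_xG]$ is positive and the subset on which it is negative. Use \eqref{eq:D0} and \eqref{eq:rank}, and average over $\eta_t$. Since $\limsup_n|\partial|/n\le C/\ell$, the quantity in the proposition is at most $C/\log(1/h)+C/(h\ell)$. Take $h=\ell^{-1/2}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:reg}}

For a real symmetric matrix $M$ and a set $I$ of coordinates, let $\one_I$ be the coordinate projection, and put
\[
Z_\delta(M,I):=n_+(M+\delta\one_I)-n_+(M-\delta\one_I)\in[0,|I|].
\]
As $\delta\downarrow0$, this decreases to
\[
Z_0(M,I):=\dim\{u_I:Mu=0\}.
\]
Indeed, (I3) applies to the second term. In the first term, kernel vectors vanishing on $I$ stay in the kernel, and the other zero eigenvalues become positive to first order.

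The next lemma says that resonances add up when random potentials are removed. We write $\omega_J$ for the diagonal matrix with entries $\omega_j$ on $J$ and $0$ elsewhere.

\begin{lemma}\label{lem:merge}
Let $I,J$ be disjoint finite sets, let $(\omega_j)_{j\in I\cup J}$ be independent with fixed atomless laws, and let $\delta'>0$. Then, as $\delta\downarrow0$,
\[
\E Z_\delta(M-\omega_J,I)+\E Z_\delta(M-\omega_I,J)\le Z_{\delta'}(M,I\cup J)+o(1),
\]
uniformly over all real symmetric matrices $M$, of any size, whose index set contains $I\cup J$.
\end{lemma}

\begin{proof}
By (I3) and bounded convergence, it suffices to treat $M-\theta$ for small $\theta>0$. So we may assume that the block outside $I\cup J$ is invertible. After taking its Schur complement, we may assume that $M$ is indexed by $I\cup J$.

Almost surely $M_{JJ}-\omega_J$ is invertible. Then $Z_\delta(M-\omega_J,I)$ is the number of eigenvalues of its Schur complement in $(-\delta,\delta]$. Hence there is a space $\mathcal V_I$ of this dimension whose vectors satisfy
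\begin{equation}\label{eq:near}
(Mu)_J=\omega_Ju_J,\qquad |(Mu)_I|\le\delta|u_I| .
\end{equation}
Call $j\in J$ \emph{bad} if some solution of \eqref{eq:near} has $|u_j|>\delta^{1/4}|u_I|$. Fix all potentials except $\omega_j$, and suppose that two values $\omega_j,\tilde\omega_j$ make $j$ bad, with solutions $u,\tilde u$. From $\langle Mu,\tilde u\rangle=\langle u,M\tilde u\rangle$ we get
\[
|\omega_j-\tilde\omega_j|\,|u_j|\,|\tilde u_j|\le2\delta|u_I|\,|\tilde u_I|,
\]
so $|\omega_j-\tilde\omega_j|\le2\sqrt\delta$. Thus $j$ is bad with probability $o(1)$, uniformly in $M$. Define $\mathcal V_J$ and the bad elements of $I$ symmetrically.

With probability $1-o(1)$, no coordinate is bad and all $|\omega_j|\le\delta^{-1/8}$. On this event every $u\in\mathcal V_I$ has $|u_J|\le C\delta^{1/4}|u|$ and $|Mu|\le C\delta^{1/8}|u|$, and symmetrically for $\mathcal V_J$. Here $C$ depends only on $|I|$ and $|J|$. For small $\delta$ the two spaces are therefore almost orthogonal, and $|Mu|\le\delta'|u|/2$ on their direct sum. So $M$ has at least $\dim\mathcal V_I+\dim\mathcal V_J$ eigenvalues in $(-\delta',\delta')$.
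\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
We treat the first identity in \eqref{eq:reg} (\emph{type 1}) and the second (\emph{type 0}) in parallel. In this proof $\alpha$ is a fixed density, unrelated to $\delta$.

\smallskip\noindent\textbf{Step 1. Linearization.}
Given a weighted configuration $\XX$ and a finite set $\YY$, define a matrix $M(\XX,\YY)$ as follows. Start from $K+V$ for $\XX$ together with the points $x,x'$, $x\in\YY$. For type 1, give each $x$ the potential $-\tau$ and call its coordinate a \emph{port}. Give every other added point the potential $0$ and a \emph{pendant}. This is a new coordinate whose row has a single non-zero entry, a $1$ at that point. Pendants are also ports, so each $x\in\YY$ has two ports. Write $Z_\delta(\XX,\YY)$ for $Z_\delta$ of this matrix and its set of ports.

Schur complements give the following two facts.
\begin{enumerate}
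\item[(a)] Subtracting $\omega$ from the diagonal at a port $x$ changes its potential to $-\tau-\omega$. Subtracting $\omega\ne0$ at a pendant amounts to deleting the pendant, giving its point the potential $1/\omega$, and adding $\one\{\omega<0\}$ to $n_+$.
\item[(b)] Let $\XX$ be ordinary. Put $\XX':=\XX+\YY$ for type 1 and $\XX':=\XX$ for type 0. Then $n_+(M(\XX,\YY))$ is $F(\XX')$ plus the number of pendants. The kernel of $M(\XX,\YY)$ consists of the vectors $u\in\ker(A(\XX')-E)$, extended by $0$ at each point $y$ with a pendant and by $-(Ku)(y)$ at its pendant.
\end{enumerate}
If $Z_\delta(\XX,\{x\})=Z_0(\XX,\{x\})$, then by (I1) and (I3), subtracting numbers in $[0,\delta]$ at the two ports does not change $n_+$. By (a) and (b), this is the required identity in \eqref{eq:reg}.

For an infinite ordinary configuration $\XX$, let $Z^{\rm fin}(\XX,x)$ be the dimension of the space of port values of the finitely supported kernel vectors of $M(\XX,\{x\})$. Put $z_*:=\E Z^{\rm fin}(\PP,0)$. A kernel vector supported in $W_n$ remains one after restriction to $W_n$, so
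\[
\liminf_n\frac1n\int_{W_n}\E Z_0(\PP_n,\{x\})\d x\ge z_* .
\]
Since $Z_\delta-Z_0$ is a non-negative integer, it suffices to show that
\begin{equation}\label{eq:goal}
\bar z:=\lim_{\delta\downarrow0}\limsup_n\frac1n\int_{W_n}\E Z_\delta(\PP_n,\{x\})\d x\le z_* .
\end{equation}

\smallskip\noindent\textbf{Step 2. Induction over scales.}
Fix large $j_0$ and $T$. Let $B\subseteq W_n$ be a cube of side $L$, and put
\[
\e_j:=(j+j_0)^{-2},\qquad s_j:=2^{-j}T/L .
\]
For large $L$ we have $s_j\le p(\e_j)=\exp(-(j+j_0)^{1/5})$ for all $j\ge0$. Fix $k\in\mathbb N$ and write $\PP_n=\PP'+\QQ_1+\dots+\QQ_k$, where $\QQ_j$ is Poisson of intensity $\e_j$ on $B$. Let $\xi_j$ be given by Lemma~\ref{lem:res} for $\e_j$, $s_j$ and $S=B^\circ$, chosen in the same way for all translates of $B$. For $0\le j\le k$, put
\[
\XX_j:=\PP'+\QQ_1+\dots+\QQ_j+\xi_{j+1}+\dots+\xi_k ,
\]
so that $\XX_k=\PP_n$. Let $\YY_j$ be an independent Poisson process of intensity $s_j$ on $B^\circ$, and set
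\[
z_j:=\lim_{\delta\downarrow0}\ \sup_{n,B}\ \frac{\E Z_\delta(\XX_j,\YY_j)}{s_j|B|}.
\]
The supremum is over all $n$ and all cubes $B\subseteq W_n$ of side $L$.

By (a), $Z_\delta(\XX,\YY)$ is a difference of two values of $F$, plus a number that depends only on $\YY$. So $\kappa$ cancels when we apply \eqref{eq:res}, and
\[
\E Z_\delta(\XX_j,\YY_j)\le\E Z_\delta\big(\XX_{j-1}+\Pi_{B^\circ}(s_j\mu),\YY_j\big)+C\e_js_j|B| .
\]
The positions in $\Pi_{B^\circ}(s_j\mu)$ form an independent copy $\YY_j'$ of $\YY_j$, and $\YY_j+\YY_j'$ has the law of $\YY_{j-1}$. Let $M:=M(\XX_{j-1},\YY_j+\YY_j')$, and let $I$ and $J$ be the ports of $\YY_j$ and $\YY_j'$. By (a), the variable on the right is $Z_\delta(M-\omega_J,I)$, where the $\omega$'s are independent and have fixed atomless laws. Lemma~\ref{lem:merge}, the symmetry between $\YY_j$ and $\YY_j'$, and dominated convergence bound its expectation by $\frac12\E Z_{\delta'}(\XX_{j-1},\YY_{j-1})+o(1)$, uniformly in $n$ and $B$. Letting $\delta\downarrow0$ and then $\delta'\downarrow0$, we obtain $z_j\le z_{j-1}+C\e_j$. Hence $z_k\le z_0+C/j_0$.

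Restricting to the event that $\YY_k$ has one point gives
\[
\E Z_\delta(\PP_n,\YY_k)\ge s_ke^{-s_k|B|}\int_{B^\circ}\E Z_\delta(\PP_n,\{x\})\d x .
\]
Packing $W_n$ with cubes of side $L$, we conclude that
\begin{equation}\label{eq:zbar}
\bar z\le e^{s_kL^d}(z_0+C/j_0)+C/L .
\end{equation}

\smallskip\noindent\textbf{Step 3. The top scale.}
Delete the points outside $B$ that are within distance $r$ of $B$. This decouples $B$ from its complement, and each deletion changes $Z_\delta$ by at most $1$. The law of $\XX_0\cap B$ does not depend on $n$, and $s_0|B|=TL^{d-1}$. Hence
\begin{equation}\label{eq:top}
z_0\le\frac CT+\frac{\E Z_0(\XX_0\cap B,\YY_0)}{s_0|B|}.
\end{equation}
If $E$ is not a totally real algebraic integer, the last term vanishes by (b). Letting $k$, $L$, $T$ and $j_0$ tend to infinity in \eqref{eq:zbar}, in this order, gives $\bar z=0$.

Now let $d=2$ and let $E$ be arbitrary. Let $\widetilde\XX$ consist of $\XX_0\cap B$, of $\PP\setminus B$ and, for type 1, of $\YY_0$. Consider the kernel vectors of $M(\XX_0\cap B,\YY_0)$ that vanish within distance $r$ of $\partial B$. Their expected codimension in the kernel is at most $CL$, and they remain kernel vectors when $\PP\setminus B$ is added. The dimension of their port values is at most the sum, over $x\in\YY_0$, of the dimension at the two ports of $x$. By (b) and the Mecke formula,
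\begin{equation}\label{eq:fin}
\E Z_0(\XX_0\cap B,\YY_0)\le CL+s_0\,\E\int_{B}Z^{\rm fin}(\widetilde\XX,x)\d x .
\end{equation}
The process $\PP'$ has intensity at least $1/2$. So the law of $\PP'+\YY_0$ has a density with respect to that of $\PP'$, with second moment at most $\exp(2s_0^2L^2)$. Together with Lemma~\ref{lem:res}, this shows that the density of the law of $\widetilde\XX$ with respect to that of $\PP$ has second moment at most
\[
\exp\Big(CL^2\sum_{j\ge0}s_j^2/p(\e_j)^2\Big)\le C(j_0,T),
\]
uniformly in $L$ and $k$. By the mean ergodic theorem, $|B|^{-1}\int_BZ^{\rm fin}(\PP,x)\d x\to z_*$ in $L^2$ as $L\to\infty$. By the Cauchy--Schwarz inequality, the same average for $\widetilde\XX$ tends to $z_*$ in mean, uniformly in $k$. Thus \eqref{eq:top} and \eqref{eq:fin} give $z_0\le z_*+C/T+o(1)$ as $L\to\infty$. Taking limits in \eqref{eq:zbar} in the same order as before proves \eqref{eq:goal}.
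\end{proof}

\subsection{Proof of Lemma \ref{lem:res}}

We need a small number of ordinary points that imitate a prescribed pair.

\begin{lemma}[Gadgets]\label{lem:gadget}
Let $d\ge2$. There is a finite set $\mathcal C\subseteq\{|y|\le3r\}$, containing $0$ and $re_1$, such that the following holds for all small $\e$, all $|v|\le1/\e$ and all $v'\in\supp\alpha$. There are integers $0\le\kappa\le m\le\e^{-1/20}$, a symmetric matrix $V$ with $\|V-\diag(v,v')\|\le\e$, and a random ordinary configuration $\Gamma$ of $m$ points such that:
\begin{enumerate}
\item[(i)] the points lie within distance $\e^2$ of $\mathcal C$, and their joint density is at most $\e^{-Cm}$;
\item[(ii)] with probability at least $1-\e^2$, we have $F(\beta+\Gamma)=\kappa+F(\beta+[0;V])$ for every weighted configuration $\beta$ that has no point at a distance in $[r-\e^2,r+\e^2]$ from an element of $\mathcal C$.
\end{enumerate}
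These objects can be chosen measurably in $(v,v')$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:res}]
Cut $S$ into pieces $S_k$ by a grid of cubes of diameter $r$, ignoring null pieces. The $4r$-neighbourhoods of the pieces lie in $B$ and have bounded overlap. So $\QQ$ is a sum of independent Poisson processes of intensity $c\e$ on these neighbourhoods, with laws $\pi_k$, and a Poisson remainder.

Let $\gamma_k$ be the law of the gadget $x+\Gamma$, where $x$ is uniform in $S_k$ and $(v,v')$ has law $\mu$. If $|v|>1/\e$, we use the gadget for $(0,v')$. By Lemma~\ref{lem:gadget}(i), for small $\e$,
\[
\frac{\mathrm d\gamma_k}{\mathrm d\pi_k}\le\max_{m\le\e^{-1/20}}C\,m!\,\e^{-Cm}\le p(\e)^{-1/2}.
\]
Put $s_k:=s|S_k|$. Then $\pi_k':=(\pi_k-s_k\gamma_k)/(1-s_k)$ is a probability measure. Its density with respect to $\pi_k$ is at most $2$, and differs from $1$ by at most $2s_k/p(\e)$. Let $\xi$ be the sum of the remainder and of independent samples $\xi_k$ from $\pi_k'$. The claims about the intensity and the density of $\xi$ follow.

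Mark each $k$ independently with probability $s_k$. Then $\QQ$ has the law of $\xi$ with $\xi_k$ replaced by an independent gadget for each marked $k$. We transform $\beta+\QQ$ into $\beta+\xi+\Pi_S(s\mu)$ in four steps, and bound the expected change of $F$ by (I1).

First, put $\xi_k$ back for each marked $k$. This costs at most $C\e s|B|$, and the gadgets are now added to an independent copy of $\xi$.

Second, replace each gadget $x+\Gamma$ by its pair $[x;V]$. Call the elements of $x+\mathcal C$ its centres. Call the gadget \emph{spoiled} if the event in Lemma~\ref{lem:gadget}(ii) fails, or if one of its centres is at a distance in $[r-2\e^2,r+2\e^2]$ from a point of $\beta+\xi$ or from a centre of another gadget. Only points in $B$ can cause this, and the positions $x$ have intensity $s\one_S$. So the expected number of spoiled gadgets is at most $C\e^2s(|B|+\beta(B))$. Delete these, replace the others one at a time by Lemma~\ref{lem:gadget}(ii), and then insert the pairs of the spoiled gadgets. This lowers $F$ by the sum of the numbers $\kappa$ of all gadgets, up to an error of at most $2m+2\le1/\e$ for each spoiled gadget. The expectation of that sum does not depend on $\beta$, and it is the constant in \eqref{eq:res}.

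Third, replace each $V$ by $\diag(v,v')$, one pair at a time. The event $|v|>1/\e$ has probability at most $\e$ and costs at most $2$. Off this event, both potentials lie between $\diag(v,v')-\e$ and $\diag(v,v')+\e$. As a function of one diagonal entry, $F$ is monotone with total increase at most $1$. Since $v$ and $v'$ are independent with bounded densities, the expected cost is at most $C\e$ for each pair.

Finally, replace the Bernoulli number of pairs in $S_k$ by a Poisson number with mean $s_k$. This costs at most $C\sum_ks_k^2\le C\e s|B|$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gadget}]
A \emph{pattern} is a bipartite graph with sides $X=\{1,\dots,|X|\}$ and $Y$ in which the neighbourhood of each vertex of $Y$ is an interval, possibly empty. We identify it with its adjacency matrix $H$, and let $P$ be the matrix with the two columns $\one_X,\one_Y$. Disjoint unions of patterns are patterns. In Steps 1--3 we assume $\tau\ne0$.

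\smallskip\noindent\textbf{Step 1. Prescribing the response.}
If $H-\tau$ is invertible, its \emph{response} is $R(H):=P^\top(H-\tau)^{-1}P$. We regard it as the vector $(R_{11},R_{22},R_{12})\in\R^3$. Responses add under disjoint unions. We claim that every $R_*$ in a fixed bounded set is within $O(\e^4)$ of the response of a pattern with $O(\e^{-1/40})$ vertices.

Single vertices have the responses $(-1/\tau,0,0)$ and $(0,-1/\tau,0)$. The complete bipartite graph with $|X|=a$, $|Y|=b$ and $ab>\tau^2$ has the response
\[
\rho(a,b)=\Big(1-\frac{\tau^2}{ab}\Big)^{-1}\Big(\frac\tau b,\frac\tau a,1\Big).
\]
Let $H_1$ have $|X|=5$ and the intervals $[1,4],[2,5],\{2\},\{3\},\{4\}$. Their indicators form a basis of $\R^X$, in which $\one_X$ has the coefficients $1,1,-1,-1,-1$. Hence $P^\top H_1^{-1}P=(0,0,-1)$. Replacing each vertex by $b$ copies gives a pattern with response $P^\top(H_1-\tau/b)^{-1}P$, which tends to $(0,0,-1)$ as $b\to\infty$. For $a>|\tau|$, the two single-vertex responses, $\rho(a,a)$ and $(0,0,-1)$ span $\R^3$ and have a vanishing combination with strictly positive coefficients. This is an open condition. So four fixed patterns have responses that generate $\R^3$ as a cone. Rounding the coefficients shows that
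\begin{equation}\label{eq:coarse}
\text{every $w\in\R^3$ is within $O(1)$ of the response of a pattern with $O(1+|w|)$ vertices.}
\end{equation}

To refine this, let $k:=\lceil\e^{-1/200}\rceil$, and let $\nabla_a,\nabla_b$ denote forward differences. Expand $\rho$ in powers of $1/a$ and $1/b$. For each fixed $j\ge3$, the three vectors
\[
\nabla_b^j\rho(k,k),\qquad\nabla_a^j\rho(k,k),\qquad\nabla_a\nabla_b^{j-2}\rho(k,k)
\]
equal $k^{-j-1}$ times fixed non-zero multiples of the three coordinate vectors, up to $O(k^{-j-2})$. Given a vector of size $O(1)$, round it to the lattice generated by the triple for $j=3$. Round the remainder to the lattice for $j=4$, and continue up to $j=800$. All coefficients are $O(k^4)$. So the vector is within $O(k^{-800})=O(\e^4)$ of a sum
\[
\sum_{k\le a,b\le k+800}n_{ab}\,\rho(a,b),\qquad n_{ab}\in\mathbb Z,\quad|n_{ab}|\le n_*,
\]
where the integer $n_*=O(k^4)$ does not depend on the vector. Now apply \eqref{eq:coarse} to $w=R_*-n_*\sum_{a,b}\rho(a,b)$, and expand the $O(1)$ error in this way. Adding $n_*+n_{ab}\ge0$ copies of each complete bipartite graph gives the required pattern. It has $O(k^5)$ vertices.

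\smallskip\noindent\textbf{Step 2. Prescribing the potential.}
Say that $H$ \emph{has potential} $V$ if, in suitable linear coordinates $(u_0,q)$ with $q=P^\top u$,
\begin{equation}\label{eq:pot}
\langle u,(H-\tau)u\rangle=Q_0(u_0)+\langle q,Vq\rangle
\end{equation}
for some quadratic form $Q_0$. If $R=R(H)$ is invertible, then $H$ has potential $R^{-1}$: write $u=u_0+(H-\tau)^{-1}PR^{-1}q$ with $u_0\in\ker P^\top$. For $1/(2|\tau|)\le|v|\le1/\e$, Step 1 with $R_*=\diag(1/v,1/v')$ therefore gives a potential within $O(\e^2)$ of $\diag(v,v')$.

For smaller $|v|$ we add to $Y$ one vertex joined to all of $X$. If $y$ is its coordinate, the form gains $2q_1y-\tau y^2$, and $q_2$ is replaced by $q_2+y$. Completing the square in $y$ shows that the potential $V$ becomes
\[
\Psi_\tau(V):=V-\frac{ww^\top}{V_{22}-\tau},\qquad w:=(V_{12}-1,V_{22})^\top .
\]
Put $V_*:=\Psi_{-\tau}(\diag(v,v'))$. Direct computation gives
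\[
\Psi_\tau(V_*)=\diag(v,v'),\qquad (V_*)_{22}-\tau=-\frac{\tau^2}{v'+\tau},\qquad\det V_*=\frac{v'(v\tau-1)}{v'+\tau}.
\]
For $|v|\le1/(2|\tau|)$ and $v'\in\supp\alpha$, the matrices $V_*$ thus range over a compact set on which both inversion and $\Psi_\tau$ are smooth. Step 1 with $R_*=V_*^{-1}$ now gives a potential within $O(\e^4)$ of $\diag(v,v')$. For each $\e$ only finitely many patterns are involved, so the choice can be made measurably.

\smallskip\noindent\textbf{Step 3. Geometric realization.}
Let $\theta:=\e^3$. Place $l\in X$ at $(l-1)\theta e_2$. Place a vertex of $Y$ with interval $[i,j]$, where $j=i-1$ if it is empty, at
\[
\sqrt{r^2-\theta^2(j-i+1)^2/4}\;e_1+\Big(\frac{i+j}2-1\Big)\theta e_2 .
\]
The squared distance between these two points is $r^2+\theta^2(l-i+\frac12)(l-j-\frac12)$. It is less than $r^2$ exactly when $l\in[i,j]$, and it differs from $r^2$ by at least $\theta^2/4$. Move each point independently and uniformly in a ball of radius $c\theta^2$, and call the result $\Gamma$. Then (i) holds with $\mathcal C=\{0,re_1\}$.

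On $\Gamma$ we have $K-\tau=PP^\top+H-\tau$. A point of $\beta$ as in (ii) is joined to all of $X$ if it is joined to $0$, and to none of $X$ otherwise. The same holds for $Y$ and $re_1$. So $\beta$ interacts with $\Gamma$ only through $q$, and \eqref{eq:pot} gives (ii) with $\kappa=n_+(Q_0)$.

\smallskip\noindent\textbf{Step 4. The case $\tau=0$.}
We show that $18$ extra points can give an ordinary point, say the origin, the potential $-2$. Let $0,y_1,y_2$ be an equilateral triangle of side $r$. In its plane, choose unit vectors $w_i$ with $\langle w_i,y_i\rangle>0$ and $\langle w_i,y_i-y_{3-i}\rangle>0$, and put $y_i':=y_i+rw_i^\perp$. For a generic choice, the only pairs at distance $r$ in $\mathcal C_0:=\{0,y_1,y_2,y_1',y_2'\}$ are the sides of the triangle and the two pairs $y_i,y_i'$.

Take the pattern with $|X|=5$ and the intervals $[1,4],[3,5],\{3\},\{4\}$. For $i=1,2$, realize it as in Step 3 at scale $\theta':=\e^9$, with $X$ running from $(1-c\theta')y_i$ in direction $w_i$, and with $Y$ near $y_i'$. If $c$ is small, the origin and the first points of the two copies of $X$ form a triangle. There are no other edges between the two copies of $X$, or between them and the origin.

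In copy $i$, replace the basis vector of the first point of $X$ by its difference $f_i$ with that of the second point. Let $H_0$ be the pattern on the other eight points. It is invertible. The vector $H_0^{-1}\one_X$ equals $(1,1,-1,-1)$ on $Y$, the vector $H_0^{-1}\one_Y$ equals $(-1,1,1,-1)$ on $\{2,3,4,5\}$, and both vanish on the opposite side. Hence $P^\top H_0^{-1}P=0$. It follows that the block $H_0+PP^\top$ of $K$ is invertible, and that $P^\top(H_0+PP^\top)^{-1}P=0$.

Suppose that no further point is at a distance within $C\theta'$ of $r$ from an element of $\mathcal C_0$. Then all remaining basis vectors are coupled to this block through the range of $P$. So taking the Schur complement of the block changes no other entry. We do this for both copies. The vectors $f_1,f_2$ are then coupled only to each other and to the origin, with all three entries equal to $1$, and their diagonal entries are $0$. Eliminating them subtracts $2$ from the diagonal entry of the origin. In total, the $18$ points add a fixed constant to $F$ and give the origin the potential $-2$.

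Now take the gadget for $\tau=2$, and attach a translate of these $18$ points to each of its points $z$. The condition above holds between different attachments unless $|z+y-\tilde z-\tilde y|$ is within $C\theta'$ of $r$ for some $z\ne\tilde z$ and $y,\tilde y\in\mathcal C_0$. The points $z$ are independent and uniform in balls of radius $c\theta^2$, so this has probability at most $Cm^2\theta'/\theta^2\le\e^2$. Thus the lemma holds with $\mathcal C:=\{0,re_1\}+\mathcal C_0$.
\end{proof}

\section{Proof of Theorem \ref{thm:fun}--General functions}\label{sec:fun}

Functions of bounded variation are mixtures of indicators. The only further input is a bound on the contribution of large eigenvalues.

\begin{lemma}\label{lem:tail}
Let $j\ge2$ be an integer. Let $g$ be absolutely continuous, with $g(0)=0$ and with $g'\in L^2(\R)$ supported in $\{j\le|x|\le j+1\}$. Then, for all $n$,
\[
\Var(\Tr[g(A_n)])\le nC^jj^{-j}\|g'\|_2^2,\qquad\E\Tr[|g|(A_n)]\le nC^jj^{-j}\|g'\|_2 ,
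\]
where $C$ depends only on $d$ and $r$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:fun}]
By Lemma~\ref{lem:local}, it suffices to show that $f_1$ and $f_2$ are local. We can write, pointwise,
\[
f_1=c_0+\int\one_{(E,\infty)}\,\nu_+(\mathrm dE)+\int\one_{(-\infty,E)}\,\nu_-(\mathrm dE),
\]
where $\nu_\pm$ are finite signed measures with atoms only at discontinuities of $f_1$. Since $\mathcal E$ is countable, $|\nu_\pm|(\mathcal E)=0$. Constants are local, because the blocks cover all but $o(n)$ of the volume of $W_n$. Minkowski's inequality, \eqref{eq:apriori}, Fatou's lemma and Proposition~\ref{prop:main} now show that $f_1$ is local.

Define $g_j$ by $g_j(0)=0$ and $g_j'=f_2'\one\{j\le|x|<j+1\}$. By \eqref{eq:growth}, $\|g_j'\|_2^2\le C^jj^{aj}$ for $j\ge2$. By Lemma~\ref{lem:tail}, the series $\sum_{j\ge2}\Tr[g_j(A_n)]$ converges in $L^2$. Applying the lemma both to $W_n$ and to the blocks, we get
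\[
\sup_{n,\ell}\Big\|\sum_{j\ge k}g_j\Big\|_{n,\ell}\le\sum_{j\ge k}C^jj^{-(1-a)j/2}\longrightarrow0\qquad\text{as }k\to\infty .
\]
The function $f_2-\sum_{j\ge k}g_j$ is continuous and of bounded variation, hence local. So $f_2$ is local.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tail}]
Let $\mathsf d$ be a Poisson variable whose mean is the volume of a ball of radius $r$. Both $A_n$ and $-A_n$ are bounded above, as quadratic forms, by the diagonal matrix of degrees. By the min-max principle and the Mecke formula,
\begin{equation}\label{eq:deg}
\E\Tr[\phi(|A_n|)]\le2n\,\E\phi(\mathsf d)\qquad\text{for every non-decreasing }\phi\ge0 .
\end{equation}
Since $|g(x)|\le\|g'\|_2\one\{|x|\ge j\}$ and $\P(\mathsf d\ge j)\le C^jj^{-j}$, the second bound follows.

For $E>0$, let $\chi_x(E)\in\{0,1\}$ be the add-one cost of the number of eigenvalues above $E$. For $E<0$, let it be the add-one cost of the number of eigenvalues below $E$. Put $\bar\chi(E):=n^{-1}\int_{W_n}\E\chi_x(E)\d x$. For locally absolutely continuous $\phi$ with $\phi(0)=0$,
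\begin{equation}\label{eq:ssf}
D_x\Tr[\phi(A_n)]=\int_\R\operatorname{sgn}(E)\phi'(E)\chi_x(E)\d E .
\end{equation}
For even $m\ge2$, the quantity $D_x\Tr[A_n^m]$ counts the closed walks of length $m$ that visit $x$. Such a walk visits at most $m$ vertices, so the Mecke formula gives $\int_{W_n}\E D_x\Tr[A_n^m]\d x\le m\,\E\Tr[A_n^m]$. By \eqref{eq:deg} and \eqref{eq:ssf}, it follows that $\int|E|^{m-1}\bar\chi(E)\d E\le2\E\mathsf d^m$. Multiplying by $y^{m-1}/(m-1)!$ and summing over even $m$, we obtain
\[
\int_\R\sinh(y|E|)\bar\chi(E)\d E\le2\,\E[\mathsf d\sinh(y\mathsf d)],\qquad y>0.
\]
The choice $y=\log j$ gives $\int_{|E|\ge j}\bar\chi(E)\d E\le C^jj^{-j}$. Finally, \eqref{eq:ssf} and the Cauchy--Schwarz inequality give $(D_x\Tr[g(A_n)])^2\le\|g'\|_2^2\int_{|E|\ge j}\chi_x(E)\d E$. The Poincar\'e inequality yields the first bound.
\end{proof}

\section{Outlook}\label{sec:out}

The case left open is that of a jump at a totally real algebraic integer, when $d\ge3$ and the graph percolates. Lemma~\ref{lem:res} and Proposition~\ref{prop:screen} hold at these energies too. What is missing is a bound on the last term of \eqref{eq:top}. One would have to show that a perturbation of density $T/L$ in a cube of side $L$ cannot make exact eigenvectors spread over an additional positive fraction of the cube. In the plane such a perturbation is contiguous to the Poisson law, but for $d\ge3$ it is not. Percolation transitions of zero modes have been observed numerically on diluted three-dimensional lattices \cite{BBID}. We do not know whether a discontinuous transition of this kind can occur in the RGG.

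\begin{thebibliography}{99}

\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.}, 130:489--528, 1990.

\bibitem{BBID} R.~Bhola, S.~Biswas, M.~M.~Islam, and K.~Damle. Dulmage--Mendelsohn percolation: Geometry of maximally-packed dimer models and topologically-protected zero modes on site-diluted bipartite lattices. arXiv:2007.04974.

\bibitem{Bor} C.~Bordenave. Eigenvalues of Euclidean random matrices. \emph{Random Structures Algorithms}, 33:515--532, 2008.

\bibitem{DS} F.~Delyon and B.~Souillard. Remark on the continuity of the density of states of ergodic finite difference operators. \emph{Comm. Math. Phys.}, 94:289--291, 1984.

\bibitem{GKSS} M.~Glasgow, M.~Kwan, A.~Sah, and M.~Sawhney. The exact rank of sparse random graphs. arXiv:2303.05435.

\bibitem{Gri} Y.~Grinshpon. Limit theorems on the mesoscopic scale for the Anderson model. arXiv:2204.13565.

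\bibitem{HNO} C.~Hirsch, K.~Nam, and M.~Otto. Central limit theorem for linear eigenvalue statistics of random geometric graphs. arXiv:2602.17006.

\bibitem{HNOS} C.~Hirsch, K.~Nam, M.~Otto, and A.~M.~Svane. Central limit theorem for linear eigenvalue statistics of random spatial networks. arXiv:2611.24128.

\bibitem{KK} W.~Kirsch and M.~Krishna. Analyticity of density of states for the Cauchy distribution. arXiv:2006.15840.

\bibitem{KP} A.~Knowles and S.~Polzer. Density of states of randomly sprinkled graphs. arXiv:2609.17348.

\bibitem{LP11} G.~Last and M.~D.~Penrose. Poisson process Fock space representation, chaos expansion and covariance inequalities. \emph{Probab. Theory Related Fields}, 150:663--690, 2011.

\bibitem{LP} G.~Last and M.~D.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2018.

\bibitem{LV} D.~Lenz and I.~Veseli\'c. Hamiltonians on discrete structures: Jumps of the integrated density of states and uniform convergence. arXiv:0709.2836.

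\bibitem{Llo} P.~Lloyd. Exactly solvable model of electronic states in a three-dimensional disordered Hamiltonian: non-existence of localized states. \emph{J. Phys. C}, 2:1717--1725, 1969.

\bibitem{PS} L.~Pastur and M.~Shcherbina. Szeg\H{o}-type theorems for one-dimensional Schr\"odinger operator with random potential (smooth case). arXiv:1809.04813.

\bibitem{ST} M.~Shcherbina and B.~Tirozzi. Central limit theorem for fluctuations of linear eigenvalue statistics of large random graphs. arXiv:0911.5684.

\bibitem{Ves} I.~Veseli\'c. Spectral analysis of percolation Hamiltonians. arXiv:math-ph/0405006.

\end{thebibliography}

\end{document}
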